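\documentclass[aps,prd,amssymb,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\P{\mathsf{P}}
\def\F{{\cal F}}

\begin{document}

\title{A Representation-Independent Criterion for Unitary Quantum Dynamics in the Gowdy $T^3$ Model and Related Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The evolution of the polarized Gowdy $T^3$ model is not unitary in its original Fock quantization, but certain small modifications of the Hamiltonian are known to restore unitarity. We find the necessary and sufficient condition for this to happen, allowing for all regular representations of the canonical commutation relations, Fock or not. For a broad class of linear fields, we prove that a strongly continuous unitary evolution exists in some representation if and only if the Bogoliubov coefficients are square summable, locally uniformly in time, when only one mode is counted in each unit interval of frequency. In one spatial dimension this is the Hilbert-Schmidt condition, which therefore cannot be evaded by abandoning Fock space. We obtain from it the sharp threshold for modifications of the Gowdy dynamics, and the exact distance from the model to the slowly varying Hamiltonians with unitary evolution. In higher dimensions the criterion is weaker than the Hilbert-Schmidt condition, and we construct non-Fock factor representations that attain it. In particular, a scalar field with time-dependent mass has a unitary quantization on closed manifolds of every dimension, also after an arbitrary time-dependent multiple of the field is added to its momentum.
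\end{abstract}

\maketitle

\section{Introduction}

Spacetimes with two commuting Killing fields keep infinitely many degrees of freedom and are nevertheless tractable. For this reason they have long been used to examine questions of principle in quantum gravity. The simplest closed cosmology of this kind is the linearly polarized Gowdy model on the three-torus \cite{gowdy}. Its local degrees of freedom form a free field on the circle, governed by a time-dependent Hamiltonian.

A Fock quantization of this field was given by Pierri \cite{pierri}, and it was soon found that the evolution is not unitary in it \cite{ccq,torre}. Cortez and Mena Marug\'an \cite{cm} then asked how far the model is from unitarity. They multiplied the diagonal and the nondiagonal parts of the Hamiltonian by constants $\lambda$ and $\mu$, and showed that the evolution is unitary in a Fock representation whenever $\lambda\neq1$. This sufficient condition is the result that we will sharpen.

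Later work followed another route. A time-dependent scaling of the field makes the evolution unitary \cite{ccm}, and both the scaling and the representation are essentially unique among Fock quantizations with a translation invariant vacuum \cite{ccmv,cmv}. These results were extended to scalar fields with time-dependent mass on compact manifolds of dimension $d\leq3$ \cite{cmov1,cmov2} (see Ref.~\cite{review} for a review). For $d\geq4$ the representation used there fails in general \cite{cmov1}, and for $d=2,3$ even a time-dependent redefinition of the momentum destroys unitarity \cite{cmov2}. One may instead let the representation change with time \cite{aa}, or implement Bogoliubov transformations in an extended sense on much larger spaces \cite{lill}. The most recent analyses of unitarity in gravitational systems that we know \cite{cc,mtv} also work with Fock representations.

The test of unitarity in a fixed representation is, in all these studies, Shale's theorem \cite{shale}: the antilinear part of the evolution must be Hilbert-Schmidt. Two questions thus remain. Exactly which modifications of the dynamics restore unitarity? And is the Hilbert-Schmidt condition a property of the dynamics, or an artifact of the restriction to Fock space?

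In this work we answer both questions for fields whose modes decouple. We show that unitarity in an arbitrary regular representation is decided by a version of Shale's sum from which the density of modes has been removed. For the Hamiltonians of Ref.~\cite{cm}, with coefficients $\lambda_m$ and $\mu_m$ that may now depend on the mode $m$, the condition becomes
\be\label{intro}
\sum_{m}\frac{|\mu_m|^2}{1+m^2(\lambda_m-1)^2}<\infty .
\ee
If it holds, Pierri's representation works. If it fails, no regular representation does. For $d\geq2$, in contrast, leaving Fock space does help, and we obtain unitary quantizations in the cases mentioned above where the known Fock constructions break down.

Several of our tools are borrowed. The use of almost invariant density matrices and their square roots comes from Powers and St{\o}rmer \cite{ps} and from Bekka's theory of amenable representations \cite{bekka}. The comparison of product measures follows Kakutani \cite{kakutani}. The measures of Appendix~\ref{appA} are an elementary substitute for the quasi-invariant Brownian measures on path groups of Ref.~\cite{ahk}. The continuity of Fock implementers is analyzed, for one-parameter groups, in Ref.~\cite{bd}.

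The paper is organized as follows. Section~\ref{sec2} describes the model, its modifications, and the general class of dynamics to be considered. Section~\ref{sec3} has five parts. The first one states the criterion, the next two prove it, and the last two contain the applications. We conclude in Sec.~\ref{sec4}. Two technical proofs are given in appendices. Throughout, $K$ is a compact time interval, and $C$ denotes constants that may depend on $K$ but not on the modes under consideration. The same applies to the symbol $O(\cdot)$. We use the operator norm for matrices and the total variation norm for measures, and $g_*\nu$ is the image of a measure $\nu$ under a map $g$.

\section{The polarized Gowdy model and its modifications}
\label{sec2}

After gauge fixing, and apart from finitely many global degrees of freedom, the model is described by a field $\phi$ on $S^1$ with Hamiltonian \cite{pierri,cm}
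\be\label{Hr}
H_r=\frac12\oint d\theta\left(\frac{P_\phi^2}{t}+t\phi'^{\,2}\right),\qquad t>0 .
\ee
One constraint remains, which generates translations in $\theta$. Our statements refer to the kinematical theory, before this constraint is imposed.

The nonzero modes of a solution are parametrized by constants $A_{\pm m}$, $m\geq1$, which become annihilation operators in Pierri's representation. The modified Hamiltonian is the sum over $m$ of
\begin{align}\label{Hmod}
\tilde H_m={}&2m\left[\mu_m a(mt)A_mA_{-m}+{\rm c.c.}\right]\nonumber\\
&+2m\lambda_m b(mt)\left(|A_m|^2+|A_{-m}|^2\right).
\end{align}
Here $\lambda_m$ is real, $\mu_m$ is complex, and both sequences are bounded. In terms of the Hankel functions of the second kind,
\begin{align}\label{ab}
a(x)&=\frac{\pi x}{8}\left(H_0^2+H_1^2\right)=-\frac{e^{-2ix}}{4x}+O(x^{-2}),\nonumber\\
b(x)&=\frac{\pi x}{8}\left(|H_0|^2+|H_1|^2\right)=\frac12+O(x^{-2}).
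\end{align}
The Gowdy model corresponds to $\lambda_m=\mu_m=1$.

In Ref.~\cite{cm}, the canonical variables at time $t$ are obtained from $(A_m,A_{-m}^*)$ by means of a Bogoliubov matrix $M_m(t)$. The equations derived there for its entries can be written as $\dot M_m=M_mX_m$, with
\be\label{Xm}
X_m=2im\begin{pmatrix}-\lambda_m b(mt)&-\mu_m^*a^*(mt)\\ \mu_m a(mt)&\lambda_m b(mt)\end{pmatrix}.
\ee
The canonical evolution from $t_0$ to $t$ is $M_m(t)M_m(t_0)^{-1}$. Up to a time-independent change of variables, it is
\be\label{Tm}
T_m(t)=M_m(t_0)^{-1}M_m(t),\qquad \dot T_m=T_mX_m .
\ee
In terms of cosine and sine modes, each $m$ provides two real degrees of freedom that evolve with this same matrix.

Let us now isolate the features that matter. Consider countably many real modes $k$, with annihilation-like variables $a_k$ and frequencies $\Omega_k>0$ that tend to infinity. On a time interval $I\ni t_0$, let them evolve as $a_k\mapsto\alpha_ka_k+\beta_ka_k^*$, with
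\be\label{TV}
T_k(t)=\begin{pmatrix}\alpha_k&\beta_k\\ \beta_k^*&\alpha_k^*\end{pmatrix}=V_k(t)\,R\big(\Omega_k(t-t_0)\big)
\ee
in $SU(1,1)$, where $T_k(t_0)=1$ and $R(\vartheta)=e^{-i\vartheta\sigma_3}$ is a free rotation. We write $\beta(g)$ for the upper right entry of any $g\in SU(1,1)$. Our basic assumption is the following.

\smallskip
(A) On each $K\subset I$, the matrices $V_k(t)$ are bounded and Lipschitz in $t$, uniformly in $k$.
\smallskip

This holds whenever $\dot T_k=T_k(-i\Omega_k\sigma_3+B_k)$ with $B_k(t)$ uniformly bounded on each $K$, because then
\be\label{Vdot}
\dot V_k=V_k\,RB_kR^{-1}.
\ee
In particular, it holds for the dynamics (\ref{Tm}) with $\Omega_m=m\lambda_m$.

We call the set of modes with $n\leq\Omega_k<n+1$ the $n$th \emph{window}. To construct representations we will need one of two further conditions.

\smallskip
(B1) The number of modes per window is bounded.

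(B2) For each $K$ there is a square summable sequence $\ell_n$ such that $\|V_k(t)-V_l(t)\|\leq\ell_n|\Omega_k-\Omega_l|$ for all $t\in K$ and all $k,l$ in the $n$th window.
\smallskip

The first is typical of one spatial dimension. The second places no restriction on the number of modes, and we will see that it holds for the usual scalar fields of isotropic cosmology.

\section{Dynamics}
\label{sec3}

\subsection{Unitarity in an arbitrary representation}

Let $z=(z_k)$ be a complex sequence with finitely many nonzero terms. A representation of the commutation relations is a family of unitary operators $W(z)$, formally equal to $\exp\sum_k(z_k\hat a_k^\dagger-z_k^*\hat a_k)$, such that
\be
W(z)W(z')=e^{i\,{\rm Im}\sum_kz_kz_k'^*}\,W(z+z').
\ee
It is \emph{regular} if $W(z)$ is strongly continuous in any finite set of the $z_k$, so that the field operators exist. We say that the dynamics is \emph{unitary} if there are a regular representation and a strongly continuous family of unitary operators $U(t)$, $t\in I$, with
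\be\label{impl}
U(t)W(z)U(t)^{-1}=W\big(T(t)z\big),
\ee
where $(Tz)_k=\alpha_kz_k+\beta_kz_k^*$. We assume nothing about separability, irreducibility, symmetry, or the existence of a vacuum.

This property is insensitive to time-independent Bogoliubov transformations of the individual modes and to reparametrizations of time. Nor is it affected by finitely many modes, such as the zero modes. Any quantization with a larger space of test functions gives, by restriction, one of the above type.

Let $w_n(t)$ be the maximum of $|\beta_k(t)|$ over the $n$th window, or zero if that window is empty. Our main result is the following.

\smallskip
\noindent{\bf Criterion.} \emph{Assume} (A). \emph{If the dynamics is unitary, then}
\be\label{crit}
\sum_nw_n(t)^2\ \ \mbox{\emph{converges uniformly on every }}K\subset I .
\ee
\emph{Conversely, condition} (\ref{crit}) \emph{implies unitarity if either} (B1) \emph{or} (B2) \emph{holds. In case} (B1) \emph{one can use the Fock representation of the variables $a_k$. In case} (B2) \emph{one can use a factor representation on a separable Hilbert space, with a state invariant under all orthogonal transformations that mix modes of equal frequency.}
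\smallskip

For comparison, Shale's condition in the Fock representation of the $a_k$ is $\sum_k|\beta_k|^2<\infty$. Suppose that $|\beta_k|$ is of order $\Omega_k^{-\gamma}$ and that the frequencies are those of a compact manifold of dimension $d$. Then Shale's condition requires $\gamma>d/2$, whereas condition (\ref{crit}) requires $\gamma>1/2$ for every $d$.

\subsection{Necessity of the condition}

The idea is to convert quantum states into probability distributions for the phases of the modes. The fast rotation decorrelates these phases, and squeezing then leaves a bias in them that can be detected.

Suppose that Eq.~(\ref{impl}) holds, and let $\Lambda$ be a finite set of modes. By the Stone-von Neumann theorem, each unit vector $\psi$ determines a density matrix $D[\psi]$ on the Schr\"odinger Hilbert space of these modes, and $\|D[\psi]-D[\psi']\|_1\leq2\|\psi-\psi'\|$. We recall two standard facts. First, the map $Q\mapsto{\rm Tr}[QW(z)]$ extends to an isometry from the Hilbert-Schmidt operators to $L^2(\mathbb C^\Lambda,\prod_kd^2z_k/\pi)$ \cite{folland}. Second, any two density matrices satisfy \cite{ps}
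\be\label{PS}
\|D^{1/2}-D'^{1/2}\|_2^2\leq\|D-D'\|_1 .
\ee

Thus $|{\rm Tr}[D[\psi]^{1/2}W(z)]|^2$ is a probability density on $\mathbb C^\Lambda$. Let $\P[\psi]$ be the resulting distribution of the phases $\zeta_k=z_k/z_k^*$, which is a measure on a torus. Since $\||u|^2-|u'|^2\|_{L^1}\leq2\|u-u'\|_{L^2}$ for normalized functions, we get
\be\label{contr}
\|\P[\psi]-\P[\psi']\|\leq3\|\psi-\psi'\|^{1/2},
\ee
with a constant that is independent of $\Lambda$.

Let a unitary operator ${\cal U}$ implement a transformation $g=(g_k)$, with $g_k\in SU(1,1)$. Then $D[{\cal U}\psi]$ is the conjugate of $D[\psi]$ by the corresponding metaplectic operator, and likewise for the square roots. As $g$ preserves Lebesgue measure,
\be\label{cov}
\P[{\cal U}\psi]=g_*\P[\psi].
\ee
The action of $g$ on the torus is
\be\label{mob}
g_k\zeta_k=e^{i\vartheta_k}\frac{\zeta_k+\gamma_k}{1+\gamma_k^*\zeta_k},
\ee
where $\vartheta_k$ is real and $|\gamma_k|^2=|\beta(g_k)|^2/(1+|\beta(g_k)|^2)$.

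Now fix a unit vector $\psi$ and an interval $K\ni t_0$ of length $|K|>0$. Let $\Lambda$ contain at most one mode from each window $n\geq L\geq1$, and no other modes. Consider the time average
\be
\nu=\frac1{|K|}\int_Kds\;\P[U(s)^{-1}\psi].
\ee
We claim that, for all integers $p\geq1$ and all coefficients $c_k$,
\begin{align}
\Big\|\sum_{k\in\Lambda}c_k\zeta_k^p\Big\|_{L^2(\nu)}&\leq Cp\Big(\sum_{k\in\Lambda}|c_k|^2\Big)^{1/2},\label{orth}\\
\Big|\int\zeta_k^p\,d\nu\Big|&\leq\frac{C}{\Omega_k}.\label{mean}
\end{align}
By Eq.~(\ref{cov}), it suffices to prove these bounds for the average over $s$ along a single trajectory $T(s)^{-1}\zeta$, uniformly in $\zeta$. Equation~(\ref{TV}) gives
\be
\big(T_k(s)^{-1}\zeta_k\big)^p=e^{2ip\Omega_k(s-t_0)}\,y_k(s)^p,
\ee
with $y_k(s)=V_k(s)^{-1}\zeta_k$. By (A), the function $y_k^p$ has unit modulus and Lipschitz constant at most $Cp$. An integration by parts yields Eq.~(\ref{mean}).

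For Eq.~(\ref{orth}) we use the inequality \cite{ingham}
\be\label{sieve}
\int_Kds\,\Big|\sum_kc_ke^{i\xi_ks}\Big|^2\leq(|K|+2\pi)\sum_k|c_k|^2,
\ee
valid for real numbers $\xi_k$ whose mutual distances are at least one. It applies to $\xi_k=2p\Omega_k$ if the even and odd windows are treated separately. Call $s_0$ the initial point of $K$ and write
\be
y_k(s)^p=y_k(s_0)^p+\int_{s_0}^sdu\,\partial_u[y_k(u)^p].
\ee
We apply Eq.~(\ref{sieve}) to the first term, and to the integrand at each fixed $u$. Minkowski's inequality then gives Eq.~(\ref{orth}).

Next, take $t,t'\in K$ with $|t-t'|\leq\delta$, and let $g=T(t)T(t')^{-1}$. Equations~(\ref{contr}) and (\ref{cov}) imply that $\|g_*\nu-\nu\|\leq\eta(\delta)$, where
\be
\eta(\delta):=3\sup\big\|[U(t)-U(t')]\,U(t')^{-1}U(s)^{-1}\psi\big\|^{1/2}
\ee
and the supremum runs over all such $t,t'$ and all $s\in K$. The vectors $U(t')^{-1}U(s)^{-1}\psi$ form a compact set, so $\eta(\delta)\to0$ as $\delta\to0$. Note that $\eta$ does not depend on $\Lambda$ or $L$.

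By (A), the parameters of $g$ in Eq.~(\ref{mob}) satisfy $|\gamma_k|\leq r<1$, with $r$ depending only on $K$. Let $N^2=\sum_{k\in\Lambda}|\gamma_k|^2$, which we may suppose nonzero, and define
\be
X(\zeta)=\frac1N\sum_{k\in\Lambda}\gamma_k^*e^{-i\vartheta_k}\zeta_k .
\ee
Expanding Eq.~(\ref{mob}) in powers of $\zeta_k$, we find $X\circ g=N+Y$, with
\be
Y=\sum_{p\geq1}\sum_{k\in\Lambda}\frac{\gamma_k^*}{N}(1-|\gamma_k|^2)(-\gamma_k^*)^{p-1}\zeta_k^p .
\ee
The coefficients of the $p$th powers have $\ell^2$ norm at most $r^{p-1}$. Hence Eq.~(\ref{orth}) bounds the $L^2(\nu)$ norms of $X$ and $Y$ by $C$. Moreover, $\sum_{k\in\Lambda}\Omega_k^{-2}\leq2/L$, so Eq.~(\ref{mean}) bounds their mean values by $CL^{-1/2}$. Using the Cauchy-Schwarz inequality,
\begin{align}
N-CL^{-1/2}&\leq\Big|\int X\,d(g_*\nu-\nu)\Big|\nonumber\\
&\leq\eta^{1/2}\Big[\int|X|^2\,d(g_*\nu+\nu)\Big]^{1/2}\nonumber\\
&\leq\eta^{1/2}(N+C).
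\end{align}
If $\delta$ is so small that $\eta\leq1/4$, it follows that
\be\label{Nbound}
N\leq C\big[\eta(\delta)^{1/2}+L^{-1/2}\big].
\ee

This bound is uniform in $\Lambda$. We may therefore choose, in each window, the mode for which $|\beta(g_k)|$ is largest, and include arbitrarily many windows. Since $T(t)=gT(t')$, we have $|\beta_k(t)|\leq C|\beta(g_k)|+C|\beta_k(t')|$. The tails ${\cal T}_L(t):=[\sum_{n\geq L}w_n(t)^2]^{1/2}$ thus obey
\be\label{chain}
{\cal T}_L(t)\leq C\big[\eta(\delta)^{1/2}+L^{-1/2}+{\cal T}_L(t')\big].
\ee
They vanish at $t_0$, so finitely many steps of size $\delta$ show that they are finite throughout $K$. Finally, let $t'$ run over a finite set that comes within $\delta$ of every point of $K$. Equation~(\ref{chain}) gives
\be
\limsup_{L\to\infty}\,\sup_{t\in K}{\cal T}_L(t)\leq C\eta(\delta)^{1/2}.
\ee
Letting $\delta\to0$, we arrive at condition (\ref{crit}).

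\subsection{Construction of the unitary evolution}

We now assume condition (\ref{crit}). Both constructions use an infinite tensor product of Hilbert spaces ${\cal H}_j$ with reference unit vectors $\xi_j$. Suppose that $U_j(t)$ are strongly continuous unitary families, that $c_j(t):=\langle\xi_j,U_j(t)\xi_j\rangle\geq0$, and that
\be\label{prod}
\sum_j[1-c_j(t)]\ \ \mbox{converges uniformly on every }K .
\ee
Then $U(t)=\bigotimes_jU_j(t)$ is unitary and strongly continuous. Indeed, take a unit product vector whose factors equal $\xi_j$ for $j>J$. On it, two partial products of length at least $J$ differ in squared norm by at most $2\sum_{j>J}(1-c_j)$, and the same is true of their adjoints. Both sequences therefore converge strongly, uniformly on $K$.

In case (B1), we take one factor for each mode, with its vacuum as the reference vector. The metaplectic operator of $T_k(t)$, with a suitable continuous choice of phase, has vacuum expectation value $|\alpha_k|^{-1/2}\geq1-|\beta_k|^2/4$. Since each window contains a bounded number of modes, condition (\ref{crit}) implies (\ref{prod}). This is the familiar Fock implementation.

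In case (B2) the same sum may diverge, because each window may contain many modes. We avoid this by replacing the vacuum with a statistical mixture in which the modes of a window are squeezed in a correlated way.

For two probability measures, let ${\cal A}(\P,\P')=\int(d\P\,d\P')^{1/2}$. This quantity is multiplicative under products, cannot decrease when both measures are mapped by the same function, and satisfies $\|\P-\P'\|^2\leq8(1-{\cal A})$. Let $E_n$ be the set of distinct frequencies in the $n$th window. In Appendix~\ref{appA} we construct a probability measure $\P_n$ on the functions $x:E_n\to SU(1,1)$ with three properties:

\smallskip
(i) The values of $x$ lie in a fixed compact set.

(ii) $\P_n$ is invariant under $x\mapsto R(\vartheta)x$ for constant $\vartheta$.

(iii) If $h:E_n\to SU(1,1)$ satisfies $\|h(\omega)-1\|\leq\epsilon$ and $\|h(\omega)-h(\omega')\|\leq\epsilon|\omega-\omega'|$ with $\epsilon\leq1$, then pointwise left multiplication by $h$ gives
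\be\label{aff}
{\cal A}(\P_n,h_*\P_n)\geq1-C\epsilon^2 .
\ee
The essential point is that the compact set and the constant do not depend on $E_n$.
\smallskip

By (B2), modes of equal frequency evolve in the same way, so we can regard $T$ and $V$ as functions of the frequency $\omega$. Choose one frequency in each nonempty window. The polar decomposition of $V$ at that frequency is a positive matrix, within $2w_n(t)$ of the identity, times a rotation $R(\varphi_n)$. On the whole window, set $h=VR(-\varphi_n)$. Then $h$ satisfies the two inequalities in (iii) with
\be
\epsilon_n(t)=2w_n(t)+\ell_n ,
\ee
and $\sum_n\epsilon_n^2$ converges uniformly on $K$. Writing $\tau=t-t_0$ and calling $R_\sigma$ the function $\omega\mapsto R(\omega\sigma)$, we have $T(t)=hR_\tau R(\varphi_n)$.

The factor $R_\tau$ is not close to a constant, and we deal with it by averaging. For a block of windows $L\leq n<L'$, let $\P$ be the product of the measures $\P_n$ and define
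\be
\bar\P=\frac1S\int_0^Sd\sigma\,(R_\sigma)_*\P .
\ee
With $h^\sigma:=R_{-\sigma}hR_\sigma$, we have $T(t)R_\sigma=R_{\sigma+\tau}h^{\sigma+\tau}R(\varphi_n)$. Property (ii) then yields
\be
T(t)_*\bar\P=\frac1S\int_\tau^{S+\tau}d\sigma\,(R_\sigma)_*(h^\sigma)_*\P .
\ee
Rotations are unitary matrices and commute with the identity, so $h^\sigma$ satisfies the inequalities in (iii) with $\epsilon=(1+2|\sigma|)\epsilon_n$. For given $S$ and $K$, this is less than one if $L$ is large. Multiplying Eq.~(\ref{aff}) over the windows, we obtain
\be\label{almost}
\|T(t)_*\bar\P-\bar\P\|\leq\frac{2|\tau|}S+C(1+S+|\tau|)\Big[\sum_{n\geq L}\epsilon_n^2\Big]^{1/2}.
\ee
The right-hand side does not involve $L'$. It can be made arbitrarily small, uniformly on $K$, by choosing first $S$ and then $L$.

Exhaust $I$ by increasing compact intervals $K_j$, $j\geq1$. Choose numbers $S_j$ and increasing integers $L_j$ so that the bound (\ref{almost}) is at most $2^{-j}$ on $K_j$. The $j$th block consists of the windows $L_j\leq n<L_{j+1}$, and has a measure $\bar\P_j$. Let $\F_j$ be the Schr\"odinger Hilbert space of its finitely many modes. Let $|x\rangle\in\F_j$ be the state obtained by applying the Bogoliubov transformation $x(\Omega_k)$ to the vacuum of each mode $k$. We define the density matrix
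\be
D_j=\int|x\rangle\langle x|\;d\bar\P_j(x).
\ee
For the remaining modes, those with $\Omega_k<L_1$, we take $D_0$ to be the vacuum. The metaplectic operator $u_j(t)$ of $T(t)$ on $\F_j$ sends $|x\rangle$ to $|T(t)x\rangle$, up to a phase. Therefore
\be\label{Dj}
\|u_j(t)D_ju_j(t)^{-1}-D_j\|_1\leq2^{-j},\qquad t\in K_j .
\ee

We now take ${\cal H}_j$ to be the space of Hilbert-Schmidt operators on $\F_j$, with $\xi_j=D_j^{1/2}$. The Weyl operators of the block act by left multiplication, and the evolution by
\be
U_j(t)\,Q=u_j(t)\,Q\,u_j(t)^{-1}.
\ee
The number $c_j$ is the trace of a product of two positive operators, so it is nonnegative. Equations~(\ref{PS}) and (\ref{Dj}) give $1-c_j\leq2^{-j-1}$ on $K_j$. Thus condition (\ref{prod}) holds, and $U(t)=\bigotimes_jU_j(t)$ is a strongly continuous solution of Eq.~(\ref{impl}).

The representation is regular and its Hilbert space is separable. The Weyl operators generate an infinite tensor product of type I factors, which is again a factor \cite{aw}. An orthogonal transformation among modes of equal frequency fixes every $|x\rangle$. Acting by conjugation on each ${\cal H}_j$, it gives a unitary operator that fixes $\bigotimes_j\xi_j$ and commutes with $U(t)$. This completes the proof of the criterion.

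We add that the restriction to finitely many nonzero $z_k$ can be lifted. By (i), the expectation value of $W(z)$ in the reference state is at least $\exp(-C\sum_k|z_k|^2)$. The Weyl operators and their commutant generate a dense subspace from this state. Hence $W$ extends by strong continuity to all square summable $z$, and in particular to smooth smearing functions.

\subsection{Unitarity of the modified Gowdy dynamics}
\label{secmod}

Let us return to the Hamiltonian (\ref{Hmod}) and call $\rho_m=\lambda_m-1$. We assume that the frequencies $\Omega_m=m\lambda_m$ are positive and satisfy (B1).

From Eqs.~(\ref{ab}) and (\ref{Xm}), the matrix $B_m=X_m+i\Omega_m\sigma_3$ has diagonal entries $O(1/m)$, and its upper right entry is $i\mu_m^*e^{2imt}/(2t)+O(1/m)$. Let $(\tilde\alpha_m,\tilde\beta_m)$ be the first row of $V_m$, so that $|\tilde\beta_m|=|\beta_m|$. Equation~(\ref{Vdot}) gives
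\be\label{betadot}
\frac{d\tilde\beta_m}{dt}=\frac{\kappa_m}{t}\,e^{-2im\rho_mt}\,\tilde\alpha_m+O(1/m),
\ee
where $\kappa_m$ is a constant of modulus $|\mu_m|/2$. By (A), $\tilde\alpha_m$ is uniformly bounded and Lipschitz, and we also have $|\tilde\alpha_m|\geq1$.

We integrate Eq.~(\ref{betadot}) directly if $m|\rho_m|\leq1$, and by parts otherwise. In both cases,
\be\label{upper}
\sup_{t\in K}|\beta_m(t)|\leq\frac{C|\mu_m|}{1+m|\rho_m|}+\frac Cm .
\ee
For a converse bound, take a smooth function $\chi$ of unit integral, supported in the interior of $K$. Multiply Eq.~(\ref{betadot}) by $\chi\,t\,e^{2im\rho_mt}/\tilde\alpha_m$ and integrate. The right-hand side gives $\kappa_m+O(1/m)$. After an integration by parts, the left-hand side is bounded by $C(1+m|\rho_m|)\int_K|\beta_m|\,dt$. Hence
\be\label{lower}
\frac{|\mu_m|}{1+m|\rho_m|}\leq C\Big[\int_K|\beta_m|^2dt\Big]^{1/2}+\frac Cm .
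\ee

Under (B1), condition (\ref{crit}) is the uniform convergence of $\sum_m|\beta_m|^2$ on each $K$. The last two inequalities show that this is equivalent to condition (\ref{intro}). We conclude that \emph{if the series} (\ref{intro}) \emph{converges, the evolution is unitary in Pierri's representation for all $t>0$; if it diverges, there is no regular representation with a strongly continuous unitary evolution on any time interval.} The first statement uses only Eq.~(\ref{upper}), and does not need our assumptions on $\Omega_m$.

For constant $\rho\neq0$ we recover the unitarity found in Ref.~\cite{cm}. More generally, take $\mu_m=1$ and $\rho_m=\rho\,m^{-\gamma}$, with $0<|\rho|<1$ and $\gamma\geq0$. The dynamics is then unitary precisely when $\gamma<1/2$. So the relative correction to the Hamiltonian may vanish in the ultraviolet, but, among power laws, the shift in the frequency of the $m$th mode must grow faster than $\sqrt m$.

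\subsection{Slowly varying Hamiltonians}
\label{secslow}

The preceding modifications are expressed in terms of the variables $A_m$. We now consider Hamiltonians given directly in canonical variables, and allow for any closed Riemannian manifold of dimension $d$ as the spatial section. Let $\omega_k^2$ be the nonzero eigenvalues of minus its Laplacian, and $(q_k,p_k)$ the corresponding real modes. With $x_k=(\sqrt{\omega_k}\,q_k,\,p_k/\sqrt{\omega_k})$, we take
\be\label{Hslow}
H=\frac12\sum_k\omega_k\;x_k^{T}\,{\sf h}(\omega_k,t)\,x_k ,
\ee
where ${\sf h}$ is a smooth, real, symmetric matrix. We call $H$ \emph{slowly varying} if, on each $K$ and for sufficiently large $\omega$,
\begin{align}\label{slow}
&{\sf h}\geq1/C,\qquad\|\partial_\omega^i\partial_t^j{\sf h}\|\leq C\omega^{-i},\nonumber\\
&\sqrt{\det{\sf h}}=v(t)+\frac{r(\omega,t)}{\omega},\qquad|\partial_\omega^ir|\leq C\omega^{-i},
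\end{align}
for $i\leq1$ and $j\leq2$, with $v$ smooth and positive. The matrix $\hat{\sf h}={\sf h}/\sqrt{\det{\sf h}}$ encodes the complex structure that diagonalizes $H$ instantaneously.

In Appendix~\ref{appB} we show that these systems satisfy (A) and (B2), and we compute $\beta_k$ up to square summable errors in $w_n$. The outcome is that \emph{a slowly varying Hamiltonian has a unitary dynamics if and only if}
\be\label{integral}
\lim_{L\to\infty}\,\sup_{t\in K}\int_L^\infty d\omega\,\big\|\hat{\sf h}(\omega,t)-\hat{\sf h}(\omega,t_0)\big\|^2=0
\ee
\emph{for every $K$.} This condition makes no reference to the spatial manifold.

As a first application, we can measure how far the Gowdy model is from unitarity within this class. The Hamiltonian (\ref{Hr}) corresponds to ${\sf h}_0={\rm diag}(t,1/t)$. Suppose that a slowly varying Hamiltonian has a unitary dynamics on $[t_1,t_2]$, and that on this interval, for all large $\omega$,
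\be\label{close}
(1-\varepsilon)\,{\sf h}_0\leq{\sf h}\leq(1+\varepsilon)\,{\sf h}_0
\ee
with $\varepsilon<1$. By Eq.~(\ref{integral}), $\hat{\sf h}(\omega,t_2)-\hat{\sf h}(\omega,t_1)$ tends to zero along some divergent sequence of frequencies. On the other hand, the ratio $\hat{\sf h}_{11}/\hat{\sf h}_{22}$ is at most $t_1^2(1+\varepsilon)/(1-\varepsilon)$ at $t_1$, and at least $t_2^2(1-\varepsilon)/(1+\varepsilon)$ at $t_2$. It follows that
\be\label{dist}
\varepsilon\geq\frac{t_2-t_1}{t_2+t_1}.
\ee
The bound is attained by
\be
{\sf h}=\frac{2t}{t^2+t_1t_2}\,{\rm diag}(t_1t_2,\,1).
\ee
Here $\hat{\sf h}$ is constant, and the eigenvalues of ${\sf h}\,{\sf h}_0^{-1}$ are $1\pm(t^2-t_1t_2)/(t^2+t_1t_2)$. Thus, \emph{the least relative change of the Gowdy Hamiltonian, among slowly varying ones, that gives a unitary evolution on $[t_1,t_2]$ is exactly $(t_2-t_1)/(t_2+t_1)$.}

This does not conflict with Ref.~\cite{cm}. The modifications considered there are small as functions of the $A_m$, but they also change the map $M_m(t)$ to the canonical variables. Equations~(\ref{upper}) and (\ref{lower}) show that this change does not become small at large $m$, however small the constant $\rho\neq0$ may be.

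As a second application, consider a field that obeys
\be
\ddot\xi-\Delta\xi+s(t)\,\xi=0,
\ee
with momentum $P_\xi=\dot\xi$. This equation describes the rescaled Gowdy field and many cosmological perturbations. Let us describe the field by the canonical pair \cite{cmv,cmov2}
\be
\phi=F(t)\,\xi,\qquad P_\phi=\frac{P_\xi}{F(t)}+G(t)\,\xi,
\ee
where $s$, $G$, and $F>0$ are smooth. The equations of motion of this pair follow from Eq.~(\ref{Hslow}) with
\be
{\sf h}=\begin{pmatrix}F^{-2}+\tilde s/\omega^2&\kappa/\omega\\ \kappa/\omega&F^2\end{pmatrix},
\ee
where $\kappa=\dot F/F-FG$ and $\tilde s$ is a smooth function of $t$ alone. The conditions (\ref{slow}) hold with $v=1$, and $\hat{\sf h}={\rm diag}(F^{-2},F^2)+O(1/\omega)$. Therefore, \emph{on a closed manifold of any dimension, and for any $s$ and $G$, the dynamics is unitary if and only if $F$ is constant.} In that case the representation can be chosen with a state invariant under all spatial isometries, since these act orthogonally on the eigenspaces of the Laplacian.

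For $d\geq4$, this supplies a unitary quantization in the range left open in Ref.~\cite{cmov1}, although not by means of a Fock representation. For a nonconstant $G$ on the two-sphere or the three-sphere, it supplies one where no invariant Fock representation with unitary dynamics exists \cite{cmov2}.

\section{Conclusions and further comments}
\label{sec4}

We have characterized the existence of a strongly continuous unitary evolution, in any regular representation, for the linear fields that satisfy (A) together with (B1) or (B2). The relevant quantity is the sum of the squared Bogoliubov coefficients with one term per unit of frequency. The two halves of the proof explain this counting. Modes with separated frequencies dephase in a finite time, so their contributions add up in every state. Modes with nearby frequencies can be correlated, and then they contribute as one.

For the Gowdy model, the sufficient condition of Ref.~\cite{cm} is replaced by the exact condition (\ref{intro}), and the distance from unitarity among slowly varying Hamiltonians is given by Eq.~(\ref{dist}). For the uniqueness theorems of Refs.~\cite{cmv,cmov2}, our analysis separates two conclusions. The selection of the scaling of the field holds in all regular representations. The selection of the momentum in more than one dimension depends on the restriction to Fock representations.

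Some limitations should be kept in mind. We have assumed that the modes decouple, and the strong continuity of the evolution is part of our notion of unitarity. The representations built in case (B2) are factorial but reducible, as thermal representations are. We have not determined whether irreducible ones exist when Shale's condition fails. Finally, the reference states contain squeezing at all frequencies, and we do not claim that they are Hadamard states or have finite energy. Requirements of this kind carry information that unitarity alone does not provide.

\appendix

\section{Proof of the existence of the measures $\P_n$}
\label{appA}

We use the Haar measure of $SU(1,1)$. Let $s_j=s_0\,2^{-j/4}$, with $s_0$ small. For $j\geq1$, rescale a fixed nonnegative bump function by $s_j$ in exponential coordinates, and normalize it in $L^2$. This gives a smooth function $f_j\geq0$, supported where $\|x\|\leq1+Cs_j$, whose derivatives along fixed right-invariant vector fields have $L^2$ norm at most $C/s_j$. Consequently,
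\be\label{fj}
\|f_j(u\,\cdot)-f_j\|_{L^2}\leq C\,\frac{\|u-1\|}{s_j}
\ee
for $u$ near the identity. The same bound holds for all other $u$, because the left-hand side never exceeds two. For $j=0$ we choose a smooth, normalized, compactly supported $f_0\geq0$ that is invariant under left multiplication by rotations. It also satisfies Eq.~(\ref{fj}).

Consider the half-open dyadic subintervals of $[n,n+1)$ that meet $E_n$. Those of generation $j$ have length $2^{-j}$, and there are at most $2^j$ of them. We stop at a generation in which each interval contains a single point of $E_n$. The intervals $Q$ form a finite tree, and we call $Q'$ the parent of $Q$ and $j(Q)$ its generation. Assign to each $Q$ a variable $x_Q\in SU(1,1)$, with joint probability density
\be\label{tree}
\prod_Qf_{j(Q)}\big(x_{Q'}^{-1}x_Q\big)^2 ,
\ee
where $x_{Q'}=1$ when $Q$ is the root. We define $\P_n$ as the distribution of the variables of the last generation, regarded as a function on $E_n$.

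On the support of this density we have $\|x_Q\|\leq C\prod_j(1+Cs_j)$, which is finite and independent of $E_n$. This proves (i). Left multiplication of all the $x_Q$ by one rotation changes only the argument of $f_0$, which proves (ii).

Given $h$ as in (iii), choose a point $\omega_Q\in Q\cap E_n$ for each $Q$. Set $h_Q=h(\omega_Q)$, with $h_{Q'}=1$ for the root. The map $x_Q\mapsto h_Qx_Q$ induces multiplication by $h$ on the last generation. It is thus enough to bound ${\cal A}$ for the density (\ref{tree}) and its image. In the image, the argument $x_{Q'}^{-1}x_Q$ is replaced by $u_Q\,x_{Q'}^{-1}x_Q$, where
\be
u_Q=x_{Q'}^{-1}\,h_{Q'}h_Q^{-1}\,x_{Q'} .
\ee
Note that $u_Q$ does not depend on $x_Q$. Recall also that $\|x^{-1}\|=\|x\|$ in $SU(1,1)$, and that $|\omega_Q-\omega_{Q'}|\leq2^{1-j}$ for $j=j(Q)\geq1$. Hence $\|u_Q-1\|\leq C\epsilon\,2^{-j}$ on the support of (\ref{tree}), and this is also true for the root.

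We now compute ${\cal A}$ by integrating from the last generation toward the root. The integral over $x_Q$ produces the nonnegative factor
\begin{align}
\langle f_j,f_j(u_Q\,\cdot)\rangle&=1-\tfrac12\|f_j(u_Q\,\cdot)-f_j\|_{L^2}^2\nonumber\\
&\geq1-C\epsilon^2\,4^{-j}s_j^{-2}.
\end{align}
This lower bound holds wherever the remaining factors do not vanish, and it is independent of the remaining variables. We can therefore replace the factor by the positive part of the bound and continue. In this way,
\be
{\cal A}\geq1-C\epsilon^2\sum_{j\geq0}2^j\,4^{-j}\,2^{j/2}.
\ee
The series converges, which proves (iii).

\section{Proof of the asymptotic behavior}
\label{appB}

Here we derive condition (\ref{integral}). We reparametrize time so that $v=1$, which preserves the conditions (\ref{slow}), and set $\Omega_k=\omega_k$. On a given $K$, the estimates below apply to all but finitely many modes, and those modes do not affect (A), (B2), or condition (\ref{crit}).

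The equation of motion is $\dot x=\omega{\sf J}{\sf h}x$, with ${\sf J}$ the standard symplectic matrix. Let ${\sf S}=\hat{\sf h}^{-1/2}$, which has unit determinant, so that ${\sf S}^{-1}{\sf J}\hat{\sf h}{\sf S}={\sf J}$. We substitute $x={\sf S}y$ and pass to complex variables, in which ${\sf J}$ becomes $-i\sigma_3$. The result is
\be
\dot y=(-i\omega\sigma_3+B)\,y,\qquad B=-ir\sigma_3-{\sf S}^{-1}\dot{\sf S}.
\ee
Split $B$ into its diagonal part, which we write as $-i\dot\varphi\,\sigma_3$ with $\varphi(\omega,t_0)=0$, and its nondiagonal part $B_o$. By Eq.~(\ref{slow}), $\dot\varphi$, $B_o$, and $\dot B_o$ are $O(1)$, and their $\omega$-derivatives are $O(1/\omega)$.

Let ${\sf n}$ be the nondiagonal solution of $[-i\omega\sigma_3,{\sf n}]+B_o=0$. Then ${\sf n}$ and $\dot{\sf n}$ are $O(1/\omega)$, and their $\omega$-derivatives are $O(1/\omega^2)$. The substitution $y=e^{\sf n}\tilde y$ cancels $B_o$ and leaves
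\be
\dot{\tilde y}=\big(-i\dot\vartheta\,\sigma_3+{\cal E}\big)\,\tilde y,\qquad\vartheta=\omega(t-t_0)+\varphi,
\ee
where ${\cal E}$ and $\partial_\omega{\cal E}$ are $O(1/\omega)$. The fundamental solution is $R(\vartheta)Y$, with
\be
\dot Y=R(-\vartheta)\,{\cal E}\,R(\vartheta)\,Y,\qquad Y(t_0)=1 .
\ee
Since $\partial_\omega\vartheta=O(1)$, Gronwall's inequality shows that $Y-1$, $\dot Y$, and $\partial_\omega Y$ are all $O(1/\omega)$.

The evolution of $y$ is therefore $ZR(\vartheta)$, with
\be
Z=e^{{\sf n}(t)}\,R(\vartheta)\,Ye^{-{\sf n}(t_0)}\,R(-\vartheta).
\ee
A derivative of $\vartheta$ enters the derivatives of $Z$ only through the commutator of $\sigma_3$ with a matrix of the form $1+O(1/\omega)$. Hence $Z-1$ and $\partial_\omega Z$ are $O(1/\omega)$, while $\dot Z=O(1)$.

After conjugation with the time-independent matrix ${\sf S}(t_0)$, the evolution of $x$ takes the form (\ref{TV}), with
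\be
V={\sf S}(t_0)^{-1}\,{\sf S}(t)\,Z\,R(\varphi).
\ee
We see that $V$ and $\dot V$ are $O(1)$ and that $\partial_\omega V=O(1/\omega)$. This proves (A), as well as (B2) with $\ell_n=C/n$. In addition,
\be
|\beta_k(t)|=\big|\beta\big({\sf S}(t_0)^{-1}{\sf S}(t)\big)\big|+O(1/\omega_k).
\ee

For a bounded real matrix $g$ of unit determinant, $|\beta(g)|$ and $\|gg^T-1\|$ are comparable, as one sees from the polar decomposition. In our case,
\be
gg^T-1={\sf S}(t_0)^{-1}\big[\hat{\sf h}(t)^{-1}-\hat{\sf h}(t_0)^{-1}\big]{\sf S}(t_0)^{-1}.
\ee
Thus, up to errors $O(1/\omega_k)$, $|\beta_k(t)|$ is bounded above and below by constant multiples of $\Theta(\omega_k)$, where
\be
\Theta(\omega):=\big\|\hat{\sf h}(\omega,t)-\hat{\sf h}(\omega,t_0)\big\|.
\ee

The function $\Theta$ varies by $O(1/\omega)$ over intervals of bounded length. Besides, the number of frequencies below $\omega$ is $c\,\omega^d+O(\omega^{d-1})$ with $c>0$ \cite{hormander}, so the gaps between consecutive frequencies are smaller than some integer $L_0$. It follows that, for large $L$ and uniformly on $K$,
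\begin{align}
\sum_{n\geq L}w_n^2&\leq C\int_L^\infty\Theta^2\,d\omega+\frac CL,\nonumber\\
\int_{L+L_0}^\infty\Theta^2\,d\omega&\leq C\sum_{n\geq L}w_n^2+\frac CL .
\end{align}
Conditions (\ref{crit}) and (\ref{integral}) are therefore equivalent, and the criterion gives the result stated in Sec.~\ref{secslow}.

\end{document}
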